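\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{de}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\G}{\mathbb G_{\mathrm m}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Finite orthogonality of self-affine measures]{Finite orthogonality of the planar self-affine measures with arbitrary integer digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
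\keywords{Orthogonal exponentials, self-affine measure, mask polynomial, heights.}
\subjclass[2020]{Primary 28A80; Secondary 42C05, 11G50.}

\begin{abstract}
For every expanding matrix $M\in M_2(\Z)$ and every finite set $D\subset\Z^2$, we decide whether the orthogonal families of exponentials in $L^2(\mu_{M,D})$ have bounded size, are finite but arbitrarily large, or can be infinite. Nothing is assumed about the zeros of the mask polynomial. The size is unbounded exactly when $\hat\mu_{M,D}$ has an integer zero or the mask polynomial vanishes on a rational line whose direction is not periodic under $M^*$. If there is such a line but no integer zero, an infinite family exists exactly when $\det M$ divides $(\tr M)^2$. In every dimension, if a power of $M$ is scalar, an integer zero is the only obstruction to boundedness. We also show that the bound $p^2$ of Liu, Dong and Li is attained for every integer $p\ge2$.
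\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $M\in M_n(\Z)$ is an expanding matrix (it has no eigenvalue in the closed unit disc), $M^*$ is its transpose, and $D\subset\Z^n$ is finite and nonempty. By \cite{Hut}, the maps $\phi_d(x)=M^{-1}(x+d)$ determine a unique probability measure, the \emph{self-affine measure}, with
\begin{equation}\label{eq:mu}
\mu_{M,D}=\frac1{\#D}\sum_{d\in D}\mu_{M,D}\circ\phi_d^{-1}.
\end{equation}

A set $\Lambda\subset\R^n$ is an \emph{orthogonal set} of a measure $\mu$ if the functions $e^{2\pi\mathrm i\ip\lambda x}$, $\lambda\in\Lambda$, are pairwise orthogonal in $L^2(\mu)$. The measure is \emph{spectral} if some such family is complete. These notions go back to Fuglede \cite{Fug}, and Jorgensen and Pedersen \cite{JP} found that singular self-affine measures can be spectral. The simplest reason for a measure to be non-spectral is a shortage of orthogonal exponentials. Put
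\[
n^*(\mu)=\sup\{\#\Lambda:\Lambda\text{ is an orthogonal set of }\mu\}.
\]
The non-spectral problem asks when $n^*(\mu_{M,D})$ is finite and when an infinite orthogonal set exists. The answers depend on the \emph{mask polynomial} and its zeros,
\[
m_D(x)=\frac1{\#D}\sum_{d\in D}e^{2\pi\mathrm i\ip dx},\qquad
\cZ(m_D)=\{x\in\R^n:m_D(x)=0\}.
\]
We write $\cZ_D^n$ for the image of $\cZ(m_D)$ in $\R^n/\Z^n$, and $E_p^n=p^{-1}\Z^n/\Z^n$.

Dutkay and Jorgensen \cite{DJ} and Li \cite{Li08} obtained bounds for planar Sierpinski measures. Liu, Dong and Li \cite{LDL} proved that if $n=2$ and
\begin{equation}\label{eq:LDL}
\emptyset\ne\cZ_D^2\subset E_p^2\setminus\{0\},\qquad\gcd(\det M,p)=1,
\end{equation}
then $n^*(\mu_{M,D})\le p^2$, and that this is sharp for prime $p$. See \cite{CL} for exact values with three digits and \cite{LW} for a version in $\R^n$. When $\cZ_D^n$ is finite and rational, Li \cite{Li15} showed that an infinite orthogonal set exists if and only if the Fourier transform $\hat\mu_{M,D}$ has a zero in $\Z^n$.

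The most general result known to us is due to Wang and Tang \cite[Theorem 1.2]{WT}. They assume that $\cZ_D^n$ is finite modulo the directions orthogonal to the affine hull of the support, and prove that $n^*(\mu_{M,D})<\infty$ if there is no integer zero. They also show that this criterion fails in general: for $M=\left[\begin{smallmatrix}3&1\\0&3\end{smallmatrix}\right]$ and $D=\{0,(0,1)^t\}$ there is an infinite orthogonal set but no integer zero. For a planar measure that is not carried by a line, these criteria all require $\cZ_D^2$ to be finite. They do not apply when $m_D$ vanishes on a curve.

Our main theorem removes both hypotheses in \eqref{eq:LDL} and answers both questions for every integer pair in the plane.

\begin{thm}\label{th:plane}
Let $M\in M_2(\Z)$ be expanding, let $D\subset\Z^2$ be finite, and let $\mu_{M,D}$ be given by \eqref{eq:mu}. Consider the conditions
\begin{itemize}
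\item[(A)] $\hat\mu_{M,D}$ has a zero in $\Z^2$;
\item[(B)] $m_D$ vanishes on a line $\{x:\ip vx=\theta\}$, where $\theta\in\Q$, $v\in\Z^2$, and the vectors $v$, $M^{12}v$ are linearly independent.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] $n^*(\mu_{M,D})<\infty$ if and only if neither {\rm(A)} nor {\rm(B)} holds.
\item[(ii)] $\mu_{M,D}$ has an infinite orthogonal set if and only if either {\rm(A)} holds, or {\rm(B)} holds and $\det M$ divides $(\tr M)^2$.
\end{itemize}
\end{thm}

All three possible behaviours already occur with two digits (Corollary \ref{cor:col}). The main difficulty is to show that curved parts of $\cZ(m_D)$ cannot produce large orthogonal sets by themselves. This part of the argument works in every dimension, and we use the following notion to state it.

\begin{de}
A \emph{flat} of $m_D$ is a maximal affine subspace $\xi+W$ contained in $\cZ(m_D)$, possibly a single point. It is \emph{periodic} if $M^{*r}W=W$ for some $r\ge1$.
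\end{de}

\begin{thm}\label{th:all}
Let $n\ge1$ and suppose that all flats of $m_D$ are periodic. Then the following are equivalent:
\begin{itemize}
\item[(i)] $n^*(\mu_{M,D})<\infty$;
\item[(ii)] every orthogonal set of $\mu_{M,D}$ is finite;
\item[(iii)] $\hat\mu_{M,D}$ has no zero in $\Z^n$.
\end{itemize}
In particular, they are equivalent for every $D$ if a power of $M$ is scalar, and for every $M$ if $\cZ(m_D)$ contains no line.
\end{thm}

This contains the theorem of Wang and Tang, since under their hypothesis all flats have the same $M^*$-invariant direction \cite[Lemma 2.3]{WT}. Finally, we return to the setting \eqref{eq:LDL} and treat composite $p$.

\begin{thm}\label{th:p}
Let $p\ge2$ be an integer with least prime factor $q$.
\begin{itemize}
\item[(i)] Assume \eqref{eq:LDL} and put $G=\bigcup_{j\ge1}M^{*j}\cZ_D^2$. Then $n^*(\mu_{M,D})$ is the largest cardinality of a subset of $E_p^2$ whose nonzero differences lie in $G$. If $G\ne E_p^2\setminus\{0\}$, then $q\le n^*(\mu_{M,D})\le p^2/q$.
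\item[(ii)] There is a pair satisfying \eqref{eq:LDL} with $n^*(\mu_{M,D})=p^2$. If $p$ is odd, there is also one with $n^*(\mu_{M,D})=p^2/q$.
\end{itemize}
\end{thm}

The formula in (i) comes from the scaling argument of \cite{LDL}. For odd $p>3$, the sharp bound $p^2/q$ replaces the bound $(p^2-1)/2$ obtained there.

We leave two questions open. The finite bounds in Theorems \ref{th:plane} and \ref{th:all} are not explicit, and we do not know whether they can be taken independent of $M$. For $n\ge3$ we do not classify the pairs that have a non-periodic flat.

Section 2 collects the Diophantine tools and studies each kind of zero separately. The three theorems are proved in Section 3. Section 4 applies them to collinear digits, to a conjecture of Li, and to a mask polynomial with a curved zero set.

\section{Preliminaries}

We begin by translating orthogonality into a condition on differences. Write $A=M^*$ and $\ee(x)=(e^{2\pi\mathrm ix_1},\dots,e^{2\pi\mathrm ix_n})$. The product formula $\hat\mu_{M,D}(\xi)=\prod_{j\ge1}m_D(A^{-j}\xi)$, see \cite{DJ}, shows that $\Lambda$ is orthogonal precisely when
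\begin{equation}\label{eq:zero}
(\Lambda-\Lambda)\setminus\{0\}\subset\cZ(\hat\mu_{M,D})=\bigcup_{j\ge1}A^j\cZ(m_D).
\end{equation}

\begin{de}
Let $S\subset\R^n\setminus\{0\}$. An \emph{$S$-chain} is a finite or infinite sequence $\lambda_1,\lambda_2,\dots$ in $\R^n$, together with integers $j_{ik}\ge0$, called \emph{levels}, such that
\[
\xi_{ik}:=A^{-j_{ik}}(\lambda_k-\lambda_i)\in S\qquad(i<k).
\]
We call $S$ \emph{thin} if the lengths of the $S$-chains are bounded.
\end{de}

An orthogonal set, listed in any order, is a $\cZ(m_D)$-chain. Conversely, $\{A\lambda_i\}$ is orthogonal for every $\cZ(m_D)$-chain. By Ramsey's theorem, a finite union of thin sets is thin.

We also use the canonical Ramsey theorem \cite{ER}. For any colouring of the pairs $i<k$ of an infinite subset of $\N$, there is an infinite subset on which the colouring has one of four types: \emph{constant}, \emph{injective}, \emph{left} (two pairs have the same colour exactly when they have the same $i$), or \emph{right} (exactly when they have the same $k$). The finite analogue also holds. Replacing $\lambda_i$ by $-\lambda_{N+1-i}$ in a chain of length $N$ interchanges left and right. Hence, if $S$ is not thin, then for one of the types constant, right and injective,
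\begin{equation}\label{eq:can}
\begin{gathered}
\text{for every $N$ there is an $S$-chain of length $N$ whose levels}\\
\text{are of this type and are all congruent modulo $N!$.}
\end{gathered}
\end{equation}

In this situation each $\lambda_i$ and each $j_{ik}$ is a sequence indexed by large $N$, and we suppress this index. Fix a non-principal ultrafilter $\mathcal U$ on $\N$. Limits and the symbols $O$ and $o$ for such sequences are taken along $\mathcal U$. Let $K$ be the field $\C^{\N}/\mathcal U$. A subgroup of $K^\times$ is \emph{small} if it lies in an ultraproduct of subgroups of $\C^\times$ of bounded rank. A solution of a linear equation is \emph{nondegenerate} if no nonempty proper subsum vanishes.

\begin{lemma}[{\cite[Theorem 1.1]{ESS}}]\label{le:ESS}
If $\Gamma\subset\C^\times$ is a group of rank $r$ and $a_1,\dots,a_s\in\C^\times$, then the number of nondegenerate solutions $x\in\Gamma^s$ of $a_1x_1+\dots+a_sx_s=1$ is bounded in terms of $r$ and $s$.

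Consequently, if $f_1,\dots,f_s$ map an infinite set into a small group and all quotients $f_a/f_b$, $a\ne b$, are injective, then every nontrivial $K$-linear combination of the $f_a$ has only finitely many zeros.
\end{lemma}

For the consequence, note that the bound is uniform and so passes to small groups. At each zero there is a minimal vanishing subsum of nonzero terms, and this confines some $f_a/f_b$ to a finite set.

The next lemma is a special case of \cite[Theorem 1]{SS}.

\begin{lemma}\label{le:SS}
There is an absolute constant $C_0$ with the following property. If $b\in\Z$, $|b|\ge2$, and $Q_0,\dots,Q_3\in\Q[x_1,x_2,x_3]$ have degree at most $2$, then $Q_0(x)+\sum_{a=1}^3Q_a(x)b^{x_a}=0$ has at most $C_0$ nondegenerate solutions $x\in\Z^3$.
\end{lemma}

The absolute logarithmic Weil height $h$ extends to a norm on the real vector space $V=\Qb^\times\otimes_\Z\R$, see \cite{AV}. On $V^n$ we let $h$ be the sum of the norms of the coordinates. We use the same letter for a point of the torus $\G^n(\Qb)$ and for its image in $V^n$. An integer matrix acts on tori by a monomial map, and this induces its linear action on powers of $V$. For a Zariski closed set $X\subset\G^n$, let $X^\circ$ be what remains of $X$ after removing all translates of positive-dimensional subtori contained in $X$.

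\begin{lemma}[\cite{BZ,Zh}]\label{le:Zh}
If $X$ is defined over $\Qb$, then $X^\circ$ is Zariski open in $X$ and defined over $\Qb$. It contains only finitely many torsion points, and the heights of its other algebraic points have a positive lower bound.
\end{lemma}

Let $Y\subset\G^n$ be closed and irreducible of dimension $u$. For an integer $u\times n$ matrix $\phi$, let $\deg(\phi|Y)$ be the degree of $\phi:Y\to\G^u$, taken to be $0$ if this map is not dominant. Let $\deg Y$ be the degree of the closure of $Y$ in $(\mathbb P^1)^n$ under the Segre embedding. It is at least $\deg(\phi|Y)$ for every coordinate projection $\phi$.

The tropical variety of $Y$ is a rational fan of pure dimension $u$. Let $\mathcal T(Y)$ be the set of lattices $\Z^n\cap\operatorname{span}\sigma$, where $\sigma$ runs over its maximal cones. The following facts are contained in \cite[Chapter 3]{MS} and in the multiplicity formula \cite[Theorem 1.1]{ST}. For $u=0$, all degrees and determinants equal $1$.

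\begin{lemma}\label{le:trop}
We have $\deg(\phi|Y)\ge|\det(\phi|T)|$ for all $T\in\mathcal T(Y)$. If $\deg(\phi|Y)>0$, then $\det(\phi|T)\ne0$ for some $T\in\mathcal T(Y)$. Moreover, $\mathcal T(Y_1\times Y_2)$ consists of the products $T_1\times T_2$ with $T_i\in\mathcal T(Y_i)$.
\end{lemma}

Our main tool is R\'emond's generalized Vojta inequality \cite{Rem}, in Dill's version for distinct factors. We need the following case.

\begin{lemma}[{\cite[Theorem 1.1]{Dill}}]\label{le:Vojta}
Let $m\ge2$, let $X_1,\dots,X_m\subset\G^n$ be irreducible closed subvarieties of positive dimension over $\Qb$, and let $s,\vartheta,\omega$ be positive integers. There is a constant $C$ with the following property.

Let $a_1,\dots,a_m$ be positive integers and let $c=(c_i)\in\prod X_i(\Qb)$. Let $\Phi$ be an integer $s\times nm$ matrix whose entries in the $i$-th block of $n$ columns have modulus at most $a_i$. Suppose that for every product $Y=\prod Y_i$ of irreducible closed subvarieties with $c_i\in Y_i\subset X_i$, some $\dim Y$ rows of $\Phi$ form a matrix $\phi$ with
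\begin{equation}\label{eq:deg}
\deg(\phi|Y)\ge\vartheta^{-1}\prod_{i=1}^m(\deg Y_i)^{-\omega}a_i^{\dim Y_i}.
\end{equation}
If $a_i\ge Ca_{i+1}$ for $i<m$ and $h(c_i)\ge C$ for all $i$, then $\sum a_ih(c_i)\le Ch(\Phi c)$.
\end{lemma}

\begin{proof}
We specify the data of the cited theorem, in its notation. Embed $\overline{X_i}\subset(\mathbb P^1)^n$ by the Segre coordinates $W^{(i)}$ of $\mathcal L_i=\mathcal O(1,\dots,1)$. Let $U^0=\prod X_i$, and let $\mathcal X$ be the closure of the graph of $\Phi|U^0$ in $\prod\overline{X_i}\times(\mathbb P^1)^s$. On $\mathcal X$, let $\mathcal N_a$ be the product of the pull-backs of the $\mathcal L_i^{\otimes a_i}$, and let $\mathcal M$ be the pull-back of $\mathcal O(1,\dots,1)$ from $(\mathbb P^1)^s$. Then $\mathcal M$ is nef and $\mathcal P=\mathcal N_a\otimes\mathcal M$ is very ample.

Each coordinate of $\Phi$ is a quotient of two monomials of multidegree $a$ in the $W^{(i)}$. This gives an injection $\mathcal P\hookrightarrow\mathcal N_a^{\otimes(s+1)}$ which is an isomorphism on $U^0$ and takes the natural coordinates of $\mathcal P$ to monomials. The bundle $\mathcal P\otimes\mathcal M^{-1}=\mathcal N_a$ is generated by $2^{nm}$ monomials. Thus the number of generators and the parameters $t_1=s+1$, $t_2=\delta_i=1$ do not depend on $a$ or $\Phi$. Finally, $h_{\mathcal N_a}(c)=\sum a_ih(c_i)$ and $h_{\mathcal M}(c)=h(\Phi c)$, and the closure $\mathcal Y$ of $Y$ in $\mathcal X$ satisfies $\mathcal M^{\cdot\dim Y}\cdot\mathcal Y\ge\deg(\phi|Y)$. So \eqref{eq:deg} gives the required lower bound for the intersection numbers.
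\end{proof}

We now show that many points of $X^\circ$ with widely separated heights cannot lie close to a group of low rank. It will be essential that the number of points is \emph{linear} in the rank. Vojta inequalities for varying monomial maps were used in a related way by Maurin \cite{Mau}, and tropical degree bounds by Habegger \cite{Hab}.

\begin{pro}\label{pr:rank}
Let $X\subset\G^n$ be closed and defined over $\Qb$, and let $r\ge1$. There are no sequences of points $c_1,\dots,c_{2r}\in X^\circ(\Qb)$ and of subspaces $\Gamma\subset V$ with $\dim\Gamma\le r$ such that
\[
h(c_1)\to\infty,\qquad h(c_{i+1})/h(c_i)\to\infty,\qquad\operatorname{dist}(c_i,\Gamma^n)=o(h(c_i)).
\]
\end{pro}

\begin{proof}
Suppose that they exist. Then $n\ge2$, since $X^\circ$ is finite for $n=1$. We may assume $\dim\Gamma=r$. By Auerbach's lemma, $\Gamma$ has a basis $\gamma=(\gamma_1,\dots,\gamma_r)^t$ of unit vectors whose coordinate functionals have norm one. Taking limits of coordinates, we get fixed nonzero real $n\times r$ matrices $U_i$ with
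\begin{equation}\label{eq:U}
c_i/h(c_i)=U_i\gamma+o(1).
\end{equation}

\emph{Step 1: a monomial map with small height.}
For a set $F$ of indices, let $U_F$ be the matrix obtained by stacking the $U_i$, $i\in F$. Choose a minimal nonempty $F_1\subset\{1,\dots,r\}$ with $\rank U_{F_1}\le\#F_1$. Then $\rank U_F\ge\#F$ for all $F\subset F_1$, with equality for $F=F_1$. By Rado's theorem on independent transversals \cite{Rado}, we can select one row from each $U_i$, $i\in F_1$, so that these rows form a basis of the row space of $U_{F_1}$. Choose $F_2\subset\{r+1,\dots,2r\}$ in the same way.

Keep only the indices in $F_1\cup F_2$ and renumber them as $1,\dots,m$, where $m\ge2$. The space $R=U_{F_1}\R^r\times U_{F_2}\R^r\subset(\R^n)^m$ has dimension $m$ and contains $(U_it)_i$ for every $t\in\R^r$. The selected rows give standard basis vectors $\epsilon_i\in\R^n$ such that $x\mapsto(\ip{\epsilon_i}{x_i})_i$ is injective on $R$.

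Let $s=nm-m$, and fix a real $s\times nm$ matrix $\psi$ with kernel $R$ and entries in $[-1,1]$. Put
\[
H=h(c_m)^2,\qquad a_i=\lfloor H/h(c_i)\rfloor,\qquad\mathbf a=\operatorname{diag}(a_1I_n,\dots,a_mI_n).
\]
Then $a_m\to\infty$ and $a_i/a_{i+1}\to\infty$. Let $\Phi$ be obtained by rounding the entries of $\psi\mathbf a$ towards zero, so that $\psi':=\Phi\mathbf a^{-1}\to\psi$. By \eqref{eq:U}, $a_ic_i=H(U_i\gamma+o(1))$. Hence
\begin{equation}\label{eq:small}
h(\Phi c)=o(H),\qquad\sum a_ih(c_i)=(m+o(1))H.
\end{equation}
For $\mathcal U$-almost all $N$, the point $c_i$ lies on a fixed irreducible component $X_i$ of $X$, necessarily of positive dimension. So \eqref{eq:small} will contradict Lemma \ref{le:Vojta} once we prove \eqref{eq:deg} with fixed $\vartheta$ and $\omega$.

\emph{Step 2: normal vectors.}
Let $c_i\in Y_i\subset X_i$ be as in that lemma. Let $\mathcal V_i$ be the set of integer vectors that have entries of modulus at most $\deg Y_i$ and are orthogonal to some $T\in\mathcal T(Y_i)$. We claim that $\mathcal V_i$ spans $\R^n$.

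By Lemma \ref{le:trop}, the maximal minors of a basis of $T$ have modulus at most $\deg Y_i$. By Cramer's rule, $T^\perp$ is therefore spanned by elements of $\mathcal V_i$. If the claim fails, some nonzero $t\in\Z^n$ belongs to every $T\in\mathcal T(Y_i)$. Since $c_i\in X^\circ$, the variety $Y_i$ is not invariant under the one-parameter subgroup with exponent $t$. Its image in the quotient by this subgroup thus has dimension $\dim Y_i$. Hence there is $\phi$ with $\phi t=0$ and $\deg(\phi|Y_i)>0$. This contradicts Lemma \ref{le:trop}, because $\det(\phi|T)=0$ for all $T$.

\emph{Step 3: the degree bound.}
Put $\delta=\prod\deg Y_i$. The implied constants below depend neither on $N$ nor on $Y$. Let $\Delta(\nu_1,\dots,\nu_m)$ be the determinant of the square matrix formed by the rows of $\psi'$ and the $m$ functionals $x\mapsto\ip{\nu_i}{x_i}$. It is multilinear, and $|\Delta(\epsilon_1,\dots,\epsilon_m)|\gg1$ because $\psi'\to\psi$.

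By Step 2, $\epsilon_i$ is a combination of $n$ elements of $\mathcal V_i$ with coefficients $O((\deg Y_i)^{n-1})$. So there are $\nu_i\in\mathcal V_i$ with $|\Delta(\nu_1,\dots,\nu_m)|\gg\delta^{1-n}$. The cofactors of this matrix are $O(\delta)$, and hence its inverse has norm $O(\delta^n)$. Choose $T_i\in\mathcal T(Y_i)$ orthogonal to $\nu_i$, and put $T=\prod T_i$. Then
\[
|\psi'x|\gg\delta^{-n}|x|\qquad(x\in\operatorname{span}T).
\]
The lattice $\mathbf aT$ has the same span as $T$ and has covolume at least $\prod a_i^{\dim Y_i}$. Thus $\Phi T=\psi'\mathbf aT$ has covolume $\gg\delta^{-n\dim Y}\prod a_i^{\dim Y_i}$. By the Cauchy--Binet formula, the same lower bound holds for $|\det(\phi|T)|$, where $\phi$ consists of suitable $\dim Y$ rows of $\Phi$. Lemma \ref{le:trop} now gives \eqref{eq:deg} with $\omega=n^2m$.
\end{proof}

The next proposition splits a vanishing sum that depends on two indices. For a function $g(i,k)\in K^\times$ defined for $i<k$, put
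\[
\nabla g=\frac{g(i,k)\,g(i',k')}{g(i,k')\,g(i',k)}\qquad(i<i'<k<k').
\]
If $\nabla g\equiv1$, then $g(i,k)/g(1,k)$ does not depend on $k$, so $g$ is a function of $i$ times a function of $k$. Whenever we pass to an infinite set of indices, we renumber it as $\N$.

\begin{pro}\label{pr:split}
Let $d$ run over a finite set. For $i<k$ in $\N$, let $g_d(i,k)\in K^\times$ and $u_d(i,k)=a_d(i)\cdot b_d(k)$, where $a_d(i),b_d(k)\in K^{r_d}$. Suppose that $\sum_du_dg_d\equiv0$, and that for each $i$ all the $g_d(i,k)$ lie in a small group. Then, after passing to an infinite set of indices, the $d$ can be partitioned into classes such that $\sum u_dg_d\equiv0$ on each class and $\nabla g_d\equiv\nabla g_{d'}$ for $d,d'$ in the same class.
\end{pro}

\begin{proof}
By Ramsey's theorem, we may assume that each equality $\nabla g_d=\nabla g_{d'}$ holds either always or never. This defines the classes. By the observation above, the sum over a class can be written as $ug_d$, where $d$ is a representative and $u$ has the same form as the $u_d$. So we may assume that the classes are singletons, and we must show that all $u_d$ vanish on an infinite set of indices.

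Pass to an infinite set on which $\sum_d\dim\operatorname{span}\{a_d(i)\}_i$ is minimal. After restricting to these spans, we may assume that the $a_d(i)$ span $K^{r_d}$ as $i$ runs over any infinite set. We may also assume $r=\sum r_d>0$. For a sequence $\sigma=(\sigma_1,\dots,\sigma_r)$ of values of $d$, and for $i_1<\dots<i_r<k$, put $G_\sigma(k)=\prod_lg_{\sigma_l}(i_l,k)$. By Ramsey's theorem again, for each $\sigma\ne\sigma'$ we may assume that
\[
G_\sigma(k)/G_{\sigma'}(k)=G_\sigma(k')/G_{\sigma'}(k')
\]
holds either for all tuples $i_1<\dots<i_r<k<k'$ or for none. In the first case, choose $l$ with $\sigma_l\ne\sigma'_l$ and compare two tuples that differ only in $i_l$. This gives $\nabla g_{\sigma_l}=\nabla g_{\sigma'_l}$ at some quadruple, which is excluded. Hence $G_\sigma/G_{\sigma'}$ is always injective in $k$.

Now fix $i_1<\dots<i_r$ and $\tau=(\tau_1,\dots,\tau_r)$ such that $\{a_d(i_l):\tau_l=d\}$ is a basis of $K^{r_d}$ for every $d$. The $r\times r$ matrix with rows $(g_d(i_l,k)a_d(i_l))_d$ annihilates $(b_d(k))_d$. By Laplace expansion its determinant is $\sum_\sigma\kappa_\sigma G_\sigma(k)$, where the $\kappa_\sigma$ do not depend on $k$ and $\kappa_\tau\ne0$. By Lemma \ref{le:ESS} it is nonzero for all large $k$. Thus $b_d(k)=0$ for all $d$ and all large $k$.
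\end{proof}

We can now handle the irrational points of $X^\circ$.

\begin{pro}\label{pr:curved}
Let $A\in M_n(\Z)$ be expanding, and let $X\subset\G^n$ be closed, defined over $\Qb$, and not containing the identity. Then $S=\{\xi\in\R^n\setminus\Q^n:\ee(\xi)\in X^\circ\}$ is thin.
\end{pro}

\begin{proof}
Otherwise we have chains as in \eqref{eq:can}. We exclude the three types in turn.

\emph{Constant levels $j$.} Take a Laurent polynomial $P$ that vanishes on $X$ but not at the identity. The $N\times N$ matrix with entries $P(\ee(A^{-j}(\lambda_k-\lambda_i)))$ is triangular with nonzero diagonal. Its rank is at most the number of terms of $P$, so $N$ is bounded.

\emph{Right levels $j_{ik}=j_k$.} Let $P=\sum_dp_dz^d$ be one of finitely many Laurent polynomials defining $X$. The equation $P(\ee(\xi_{ik}))=0$ reads $\sum u_dg_d=0$ with
\[
u_d(i,k)=p_d\,\ee(A^{-j_k}\lambda_k)^d,\qquad g_d(i,k)=\ee(-A^{-j_k}\lambda_i)^d.
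\]
For fixed $i$ and $N$, the $g_d(i,k)$ lie in a group of rank at most $n$, because $A$ is rational. Apply Proposition \ref{pr:split} to each of the polynomials $P$ in turn, and fix $i<i'<k<k'$. Then $\nabla g_d=y^d$, where
\[
y=\ee\big((A^{-j_k}-A^{-j_{k'}})(\lambda_{i'}-\lambda_i)\big).
\]
So, for $\mathcal U$-almost all $N$, each $P$ splits into subsums that vanish at $\ee(\xi_{ik})$ and on which $y^d$ is constant. Hence $\ee(\xi_{ik})y^t\in X$ for all $t\in\Z$. Since $\ee(\xi_{ik})\in X^\circ$, the Zariski closure of the group generated by $y$ is finite, and $y$ is torsion. The rational matrix $A^{-j_k}-A^{-j_{k'}}$ is invertible, because $A$ is expanding and $j_k\ne j_{k'}$. Therefore $\lambda_{i'}-\lambda_i\in\Q^n$, contrary to $\xi_{ii'}\notin\Q^n$.

\emph{Injective levels.} The points $c_{ik}=\ee(\xi_{ik})$ satisfy the monomial equations which, in additive notation, read
\begin{equation}\label{eq:tri}
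A^{j_{ik}}c_{ik}+A^{j_{kl}}c_{kl}=A^{j_{il}}c_{il}\qquad(i<k<l).
\end{equation}
By Lemma \ref{le:Zh}, the non-torsion points of $X^\circ$ form a locally closed set defined over $\Qb$. By the Nullstellensatz we may, for each $N$, replace the $c_{ik}$ by algebraic points of this set that still satisfy \eqref{eq:tri}. Their heights have a fixed positive lower bound. There are $x_i\in V^n$ with
\[
c_{ik}=A^{-j_{ik}}(x_k-x_i),
\]
namely $x_1=0$ and $x_k=A^{j_{1k}}c_{1k}$. Any two levels differ by at least $N!$, and $\|A^{-j}\|\to0$ as $j\to\infty$.

Give two pairs the same colour if the ratio of the corresponding heights has a finite nonzero limit. The colours are linearly ordered by growth, and the heights tend to infinity for all colours except at most one. Pass to an infinite set on which this colouring has one of the four canonical types.

If it is constant, multiply \eqref{eq:tri} by $A^{-J}$, where $J$ is the largest of the three levels. Then one of the three heights is $o$ of the sum of the other two, a contradiction.

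If it is of right type, let $\Gamma\subset V$ be spanned by the coordinates of $x_2-x_1$. For $k\ge3$ we have $A^{j_{1k}}c_{1k}-A^{j_{2k}}c_{2k}\in\Gamma^n$, and the heights of $c_{1k}$ and $c_{2k}$ are comparable. So the one of these two points with the larger level, say $c_k$, satisfies $\operatorname{dist}(c_k,\Gamma^n)=o(h(c_k))$. Different $k$ give different colours. This contradicts Proposition \ref{pr:rank} with $r=n$. For the left type, apply the same argument to $c_{ik}$ and $c_{i,k+1}$, with $k=2n+2$ fixed and $1\le i\le2n+1$.

If it is injective, let $\Gamma$ be spanned by the coordinates of $x_1,\dots,x_l$, so that $\dim\Gamma\le nl$. The $\binom l2$ points $c_{ik}$ with $k\le l$ lie in $\Gamma^n$ and have different colours. This contradicts Proposition \ref{pr:rank} as soon as $\binom l2-1\ge2nl$.
\end{proof}

For the rest of this section $n=2$, and we study lines. Call a primitive vector $v\in\Z^2$ \emph{wandering} if $v$ and $M^{12}v$ are linearly independent. In that case no positive power of $M$ is scalar. Indeed, otherwise $M$ is diagonalizable and the ratio of its eigenvalues is a root of unity of degree at most $2$, so $M^{12}$ is scalar. Since $v,Mv$ is a basis, a relation $M^rv=bv$ would give $M^r=bI$. Hence the vectors
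\[
w_j=M^{-j}v\qquad(j\in\Z)
\]
are pairwise linearly independent. For $\theta\in\R\setminus\Z$ put $L(v,\theta)=\{x:\ip vx\in\theta+\Z\}$. The condition for an $L(v,\theta)$-chain is
\begin{equation}\label{eq:line}
\ip{w_{j_{ik}}}{\lambda_k-\lambda_i}\in\theta+\Z\qquad(i<k).
\end{equation}
We extend $\ip\cdot\cdot$ bilinearly to $\C^2$ and to the $\ell$-adic planes $\Q_\ell^2$.

\begin{pro}\label{pr:irr}
If $v$ is wandering and $\theta$ is irrational, then $L(v,\theta)$ is thin.
\end{pro}

\begin{proof}
Suppose not, and take chains as in \eqref{eq:can}. Apply to all coordinates a $\Q$-linear map $\R\to\Q$ with $1\mapsto0$ and $\theta\mapsto1$. This gives $y_i\in\Q^2$ with
\begin{equation}\label{eq:one}
\ip{w_{j_{ik}}}{y_k-y_i}=1\qquad(i<k).
\end{equation}
Constant levels would give $1+1=1$. Right levels would make the nonzero vector $y_2-y_1$ orthogonal to two independent vectors $w_j$. So the levels are injective.

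Suppose first that $M^{-1}$ has distinct eigenvalues $\alpha,\beta$. None of $\alpha,\beta,\alpha/\beta$ is a root of unity. Decomposing $v$ into eigenvectors turns \eqref{eq:one} into
\[
\alpha^{j_{ik}}(s_k-s_i)+\beta^{j_{ik}}(t_k-t_i)-1=0
\]
with $s_i,t_i\in K$. Apply Proposition \ref{pr:split}. The constant term cannot form a class by itself, so $\nabla\alpha^j\equiv1$ or $\nabla\beta^j\equiv1$. In either case $j_{ik}=f_i+g_k$ in $\Z^{\N}/\mathcal U$, and $f$ and $g$ are injective. The equation now says that $P_i\cdot Q_k=0$ for $i<k$, where
\[
P_i=(\alpha^{f_i},\alpha^{f_i}s_i,\beta^{f_i},\beta^{f_i}t_i,1),\qquad
Q_k=(\alpha^{g_k}s_k,-\alpha^{g_k},\beta^{g_k}t_k,-\beta^{g_k},-1).
\]
By Lemma \ref{le:ESS}, any infinite family of the vectors $(\alpha^{f_i},\beta^{f_i},1)$ spans $K^3$, and the same holds with $g$ in place of $f$. So there are three independent $P_i$ and three independent $Q_k$ with larger indices. This is impossible, since the annihilator of a three-dimensional subspace of $K^5$ has dimension two.

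Suppose next that $M$ has a double eigenvalue $b$. Then $b\in\Z$, $|b|\ge2$, and $F_i(j)=b^j\ip{w_j}{y_i}$ is a rational polynomial of degree at most one in $j$. By \eqref{eq:one}, for fixed $k$ the points $(j_{ik},F_i(j_{ik})+b^{j_{ik}})$ all lie on the graph of $F_k$. Let $k>6$, take three indices $i\le6$, and call their levels $j_{ik}$ by the names $x_1,x_2,x_3$. Collinearity gives
\begin{equation}\label{eq:pe}
(x_2-x_3)b^{x_1}+(x_3-x_1)b^{x_2}+(x_1-x_2)b^{x_3}+Q_0(x)=0,
\end{equation}
where $Q_0$ has degree at most $2$ and depends on the three indices but not on $k$.

The first three terms are nonzero. Their sum is also nonzero, because the $x_a$ have equal parity and $|b|^x$ is strictly convex. So in a degenerate solution two of these three terms cancel. The two corresponding levels then determine the third level, and hence the third index. There are $20$ triples but only $15$ pairs in $\{1,\dots,6\}$. Thus for every $k>6$ some triple gives a nondegenerate solution of \eqref{eq:pe}. Different $k$ give different solutions, so $N\le6+20C_0$ by Lemma \ref{le:SS}. This is a contradiction.
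\end{proof}

Rational lines behave differently.

\begin{pro}\label{pr:rat}
Let $v$ be wandering, let $\theta\in\Q$ have denominator $q>1$, and put $L=L(v,\theta)$.
\begin{itemize}
\item[(i)] If every prime factor of $q$ divides $\det M$, then $A^jL\cap\Z^2\ne\emptyset$ for large $j$.
\item[(ii)] There are arbitrarily long $L$-chains.
\item[(iii)] If $\det M\mid(\tr M)^2$, there is an infinite $L$-chain.
\item[(iv)] If $\det M\nmid(\tr M)^2$ and some prime factor of $q$ does not divide $\det M$, there is no infinite $L$-chain.
\end{itemize}
\end{pro}

\begin{proof}
Write $\theta=\theta'+\theta''$, where the denominator $q'$ of $\theta'$ is prime to $\det M$ and $\theta''\in\Z[1/\det M]$.

(i) The groups $\ip{w_j}{\Z^2}=\ip v{A^{-j}\Z^2}$ increase with $j$, starting from $\Z$ at $j=0$. Write them as $n_j^{-1}\Z$, so that $n_{j-1}\mid n_j\mid(\det M)^j$. The number
\[
\det(n_jw_j,n_jw_{j-1})=n_j^2(\det M)^{-j}\det(v,Mv)
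\]
is a nonzero integer. Hence any fixed power of $\det M$ divides $n_j$ for large $j$. This proves (i).

(ii) Let $z\ne0$ be an integer vector orthogonal to $v$, and put $u_j=\ip{w_j}z\in\Z[1/\det M]$. Then $u_0=0$, $u_j\ne0$ for $j\ge1$, and the sequence $(u_j)$ is purely periodic modulo every power of $q'$. We can therefore choose positive integers $j_N,j_{N-1},\dots,j_1$, in this order, so that the numbers
\[
u_{j_i}/(q'u_{j_k})\qquad(i<k)
\]
have denominators prime to $q'$. This property is preserved when multiples of a suitable period are added to the $j_k$. By the proof of (i), we may thus also arrange that $0=j_0<j_1<\dots<j_N$ and $\theta''\in(n_{j_{k-1}}/n_{j_k})\Z$.

Choose $z_k\in n_{j_{k-1}}\Z^2$ with $\ip{w_{j_k}}{z_k}=\theta''$. Let $T\equiv1\pmod{q'}$ be a common denominator of the displayed numbers, and put $y_k=z_k+T\theta'z/u_{j_k}$. Then $\ip{w_{j_k}}{y_k}\in\theta+\Z$, and $\ip{w_{j_i}}{y_k}\in\Z$ for $i<k$. So $\lambda_k=y_1+\dots+y_{k-1}$ satisfies \eqref{eq:line} with $j_{ik}=j_i$.

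(iii) The matrix $B=M^2/\det M$ has determinant $1$ and integer trace. So it is a unit of the ring $\Z+\Z B$, and it has finite order modulo every positive integer in this ring. Put $Q=q|\det M|$. We can choose $r\ge1$ such that
\[
E:=B^{-r}\in I+Q^2M_2(\Z),\qquad b:=(\det M)^r\equiv1\pmod{q'}.
\]
Then $E\in SL_2(\Z)$ and $w_{2rt}=b^{-t}E^tv$.

Let $\ell$ be a prime factor of $Q$. Put $\theta_\ell=0$ if $\ell\mid\det M$, and $\theta_\ell=\theta$ otherwise. The map $t\mapsto E^t=\exp(t\log E)$ is analytic on $\Z_\ell$. Since $v$ is not an eigenvector of $E$, the vectors $v$ and $v'=(\log E)v$ form a basis of $\Q_\ell^2$. Write $E^tv=a(t)v+c(t)v'$, so that $c(0)=0$ and $c'(0)=1$. The equation $\ip{E^tv}x=\theta_\ell$ takes the form
\[
c(t)+a(t)\frac{\ip vx}{\ip{v'}x}-\frac{\theta_\ell}{\ip{v'}x}=0.
\]
By the implicit function theorem, if $\varepsilon>0$ is small, it has a solution $t_\ell\in\Z_\ell$ for every $x$ in the open set
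\[
\mathcal C_\ell=\{x\in\Q_\ell^2:\max(1,|\ip vx|_\ell)<\varepsilon|\ip{v'}x|_\ell\}.
\]

Put $\mathcal C=\prod_{\ell\mid Q}\mathcal C_\ell$. Let $\widetilde L$ be the open set of those $(x_\ell)\in\prod_{\ell\mid Q}\Q_\ell^2$ for which a single $j\ge0$ satisfies $\ip{w_j}{x_\ell}\in\theta+\Z_\ell$ for all $\ell\mid Q$. We claim that $\mathcal C$ lies in the closure of $\widetilde L$. Given $(x_\ell)\in\mathcal C$, use the Chinese remainder theorem to choose integers $t\to+\infty$ that converge to $t_\ell$ in each $\Z_\ell$. The set $b^t(\theta+\Z_\ell)$ shrinks to $0$ if $\ell\mid\det M$, and it equals $\theta+\Z_\ell$ otherwise. In both cases its distance from $\ip{E^tv}{x_\ell}$ tends to $0$. As $E^tv$ is a primitive integer vector, arbitrarily small changes of $(x_\ell)$ give points of $\widetilde L$. This proves the claim.

Now let $\lambda_1,\dots,\lambda_{k-1}\in\Z[1/Q]^2$ be an $L$-chain. The open set $\bigcap_{i<k}(\lambda_i+\mathcal C)$ is nonempty, since it contains every point with $\ip v{x_\ell}=0$ and $|\ip{v'}{x_\ell}|_\ell$ large for all $\ell$. Each $\lambda_i+\widetilde L$ meets it in a dense open subset. Hence $\bigcap_{i<k}(\lambda_i+\widetilde L)$ is open and nonempty, and it contains a point $\lambda_k$ of the dense subgroup $\Z[1/Q]^2$. For each $i<k$ there is then $j$ such that $\ip{w_j}{\lambda_k-\lambda_i}-\theta$ lies in $\Z[1/Q]$ and in all the $\Z_\ell$, $\ell\mid Q$, and therefore in $\Z$. So the chain can be extended indefinitely.

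(iv) Suppose that there is an infinite chain. Applying a $\Q$-linear projection $\R\to\Q$, we may assume that $\lambda_k\in\Q^2$. We may also assume that the levels have one of the four canonical types. Constant levels would give $\theta\in\Z$. Right levels $j_k$ would give $\ip{w_{j_k}}{\lambda_2-\lambda_1}\in\Z$ for $k\ge3$. Since $w_{j_k}\to0$ in $\R^2$, these integers would vanish for large $k$, which forces $\lambda_1=\lambda_2$.

Let $q_0$ be a prime that divides $q$ but not $\det M$. Then $w_j\in\Z_{q_0}^2$ and $\theta\notin\Z_{q_0}$. So the $\lambda_k$ are pairwise incongruent modulo $\Z_{q_0}^2$, and $|\lambda_k|_{q_0}\to\infty$. For fixed $i$, the numbers $\ip{w_{j_{ik}}}{\lambda_k}$ are bounded in $\Q_{q_0}$. By Cramer's rule, $|\det(w_{j_{ik}},w_{j_{i'k}})|_{q_0}\to0$ as $k\to\infty$. This absolute value depends only on $j_{ik}-j_{i'k}$, and it is positive when that difference is nonzero. This excludes left levels. Hence the levels are injective, and
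\begin{equation}\label{eq:gap}
j_{ik}\to\infty,\qquad|j_{ik}-j_{i'k}|\to\infty\qquad(k\to\infty,\ i\ne i').
\end{equation}

Choose a prime $\ell$ with $|\det M|_\ell<|\tr M|_\ell^2$. By the Newton polygon, $M$ has eigenvalues $\beta_1,\beta_2\in\Z_\ell$ such that $\rho=\beta_1/\beta_2$ satisfies $|\rho|_\ell<1$. Write $v=v_1+v_2$ with corresponding nonzero eigenvectors, and put $s_i=\ip{v_1}{\lambda_i}$ and $t_i=\ip{v_2}{\lambda_i}$. Multiplying \eqref{eq:line} by $\beta_1^{j_{ik}}$, we get, for each fixed $i$,
\[
s_k+\rho^{j_{ik}}t_k\to s_i\quad\text{in }\Q_\ell\qquad(k\to\infty).
\]
Take any three indices $i,i',i''$, named so that $j_{ik}$ is the smallest of the three levels along a subsequence of $k$. Since $(\rho^{j_{ik}}-\rho^{j_{i'k}})t_k$ converges, $\rho^{j_{ik}}t_k$ is bounded along this subsequence. By \eqref{eq:gap}, $\rho^{j_{i'k}}t_k$ and $\rho^{j_{i''k}}t_k$ tend to $0$ along it. Therefore $s_{i'}=s_{i''}$.

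So $s_i$ takes at most two values, and we may assume that it is constant. Then $v_1$ is orthogonal to the nonzero rational vector $\lambda_2-\lambda_1$. It follows that $\beta_1,\beta_2\in\Z$ and $t_i\in\Q$. Since $q_0\nmid\beta_2$, \eqref{eq:line} gives
\[
t_k-t_i\in\beta_2^{j_{ik}}(\theta+\Z)\subset q^{-1}\Z\setminus\Z\qquad(i<k).
\]
This is impossible for more than $q$ indices.
\end{proof}

\section{The proofs of the main theorems}

We start with Theorem \ref{th:all}, which rests on Proposition \ref{pr:curved}. Adding Propositions \ref{pr:irr} and \ref{pr:rat} then yields Theorem \ref{th:plane}. The proof of Theorem \ref{th:p} is elementary and comes last.

\begin{proof}[The proof of Theorem \ref{th:all}]
Clearly (i) implies (ii). The implication from (ii) to (iii) is known, see \cite[Proposition 2.2]{WT}: if $m_D(A^{-j}y)=0$ with $y\in\Z^n$ and $j\ge1$, then $\lambda_i=-A^{ij}y$ is an infinite $\cZ(m_D)$-chain with levels $j_{ik}=(i+1)j$. It remains to deduce (i) from (iii).

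Let $\xi+W$ be a flat. Partition $D$ by putting $d\sim d'$ when $d-d'\perp W$. By the linear independence of characters, $x+W\subset\cZ(m_D)$ holds if and only if the sum of $e^{2\pi\mathrm i\ip dx}$ over each class vanishes. By maximality, $W$ is the orthogonal complement of $\{d-d':d\sim d'\}$. So $W$ is rational, and only finitely many directions $W$ occur. Let $Z_W$ be the union of the flats with direction $W$. Since $\cZ(m_D)$ is the union of the sets $Z_W$, it suffices to prove the following statement, which does not involve the other directions:
\begin{equation}\label{eq:claim}
\text{if $A^rW=W$ for some $r\ge1$ and (iii) holds, then $Z_W$ is thin.}
\end{equation}

Choose a linear map $\pi:\R^n\to\R^{n'}$ with kernel $W$ and $\pi(\Z^n)=\Z^{n'}$. Then $\pi A^r=A'\pi$ for an expanding integer matrix $A'$. Up to nonzero factors, the class sums are Laurent polynomials in $\ee(\pi x)$ with positive integer coefficients. Let $X\subset\G^{n'}$ be their common zero set. It does not contain the identity. If $\xi\in Z_W$, then $\ee(\pi\xi)\in X^\circ$, because a positive-dimensional coset in $X$ through this point would enlarge the flat $\xi+W$.

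By Proposition \ref{pr:curved}, $\pi(Z_W)\setminus\Q^{n'}$ is thin for $A'$. By Lemma \ref{le:Zh}, $\pi(Z_W)\cap\Q^{n'}\subset q^{-1}\Z^{n'}$ for some $q$. A chain for this rational part that is longer than $q^{n'}$ has two terms congruent modulo $\Z^{n'}$. Then $A'^t\pi\xi=\pi y$ for some $t\ge0$, $\xi\in Z_W$ and $y\in\Z^n$. This gives $A^{-rt}y\in\xi+W\subset\cZ(m_D)$, and so $\hat\mu_{M,D}(Ay)=0$, contrary to (iii). Hence $\pi(Z_W)$ is thin for $A'$.

Finally, by Ramsey's theorem a long $Z_W$-chain has a long subchain with levels $j_{ik}=s+rt_{ik}$, where $0\le s<r$ is fixed. The points $\pi A^{-s}\lambda_i$ then form a $\pi(Z_W)$-chain for $A'$ with levels $t_{ik}$. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th:plane}]
As noted in the preceding proof, (A) always gives an infinite orthogonal set. If (B) holds, we may take $v$ primitive. Then $L(v,\theta)\subset\cZ(m_D)$ by periodicity, and $\theta\notin\Z$. Proposition \ref{pr:rat}(ii) gives $n^*(\mu_{M,D})=\infty$. If in addition $\det M\mid(\tr M)^2$, Proposition \ref{pr:rat}(iii) gives an infinite orthogonal set.

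For the converses, assume that (A) fails. The direction of a flat is $\{0\}$ or $v^\perp$ with $v\in\Z^2$ primitive, and it is periodic unless it is $v^\perp$ with $v$ wandering. For a direction $v^\perp$, the set $X\subset\G$ defined above by the class sums is finite, so $Z_{v^\perp}$ is a finite union of sets $L(v,\theta)$. Thus $\cZ(m_D)$ is a finite union of sets of three kinds:
\begin{itemize}
\item sets $Z_W$ with periodic direction, which are thin by \eqref{eq:claim};
\item sets $L(v,\theta)$ with $v$ wandering and $\theta\notin\Q$, which are thin by Proposition \ref{pr:irr};
\item sets $L(v,\theta)$ with $v$ wandering and $\theta\in\Q$.
\end{itemize}
If (B) fails, the third kind is absent and $\cZ(m_D)$ is thin. This proves (i).

If there is an infinite orthogonal set, Ramsey's theorem gives an infinite chain for one set $L(v,\theta)$ of the third kind. So (B) holds. Since (A) fails, Proposition \ref{pr:rat}(i) shows that the denominator of $\theta$ has a prime factor not dividing $\det M$. By Proposition \ref{pr:rat}(iv), $\det M\mid(\tr M)^2$. This proves (ii).
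\end{proof}

\begin{proof}[The proof of Theorem \ref{th:p}]
(i) The matrix $A$ is an automorphism of $E_p^2$. So $0\notin G$, and $G=\bigcup_{j=1}^JA^j\cZ_D^2$ for some $J$. By \eqref{eq:zero}, an orthogonal set containing $0$ maps injectively to a subset of $E_p^2$ whose nonzero differences lie in $G$.

Conversely, let $\Lambda\subset p^{-1}\Z^2$ represent such a subset. Following \cite{LDL}, take a multiple $T$ of $(\det M)^J$ with $T\equiv1\pmod p$. A nonzero difference of $\Lambda$ has the form $A^j\xi+y$ with $1\le j\le J$, $\xi\in\cZ(m_D)$ and $y\in\Z^2$. Since $A^{-j}T(A^j\xi+y)\in\xi+\Z^2$, the set $T\Lambda$ is orthogonal. This proves the formula.

By Galois conjugation, $\cZ_D^2$ and $G$ are invariant under multiplication by integers prime to $p$. Hence, for $\tau\in E_p^2\setminus\{0\}$ and $0<|k|<q$, we have $k\tau\ne0$, and $k\tau\in G$ if and only if $\tau\in G$. For $\tau\in G$, the set $\{0,\tau,\dots,(q-1)\tau\}$ shows that $n^*(\mu_{M,D})\ge q$. If there is a nonzero $\tau\notin G$, then for $\Lambda$ as above the sets $\Lambda+k\tau$, $0\le k<q$, are disjoint in $E_p^2$. So $q\,\#\Lambda\le p^2$.

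(ii) We first construct a digit set $D_\ell$ for each prime $\ell$. The known digit set
\[
D_2=\{(0,0)^t,(1,0)^t,(0,1)^t,(-1,-1)^t\}
\]
has zero set $E_2^2\setminus\{0\}$, see \cite{LW}. Indeed, four numbers of modulus one have sum zero only if they form two opposite pairs. For $\ell=2a-1\ge3$ put
\[
D_\ell=\{(k,0)^t:0\le k<a\}\cup\{(k,1)^t:0\le k<a-1\}.
\]
Write $\ee(x)=(z,w)$. There is no zero with $z=1$. For $z\ne1$ the equation is $z^a-1+w(z^{a-1}-1)=0$. It forces $|z^a-1|=|z^{a-1}-1|$, hence $z^\ell=1$, and then it is equivalent to $w=z^a$. So the zero set consists of the nonzero elements of a subgroup of order $\ell$.

Let $\tau\in E_p^2$ have order $s>1$, and let $\ell$ be the largest prime factor of $s$. The group $SL_2(\Z)$ is transitive on points of order $\ell$. So for a suitable $B\in SL_2(\Z)$, the mask polynomial of $D(\tau)=(s/\ell)BD_\ell$ vanishes at $\tau$. For each of its zeros $x$, the point $(s/\ell)x$ has order $\ell$. In particular $x\in E_p^2\setminus\{0\}$.

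Zero sets in $E_p^2$ can be joined. Let $D',D''$ have their zero sets in $E_p^2$, and take $E\in SL_2(\Z)$ with $E\equiv I\pmod p$ and $\tr E>2$. Since $|E^ty|\to\infty$ for every nonzero $y\in\Z^2$, the sum $D'+E^tD''$ is direct for large $t$. Its mask polynomial is $m_{D'}(x)\,m_{D''}(E^{*t}x)$, whose zero set is $\cZ_{D'}^2\cup\cZ_{D''}^2$. Joining all the $D(\tau)$ gives $\cZ_D^2=E_p^2\setminus\{0\}$. By (i), $n^*(\mu_{M,D})=p^2$ for every expanding $M$ with $\gcd(\det M,p)=1$.

Now let $p$ be odd, let $H\subset E_p^2$ be a subgroup of order $q$, and let $\tau\notin H$. Suppose that $m_{D(\tau)}$ has a zero $x\in H$. As $(s/\ell)x$ has order $\ell$, we get $\ell=q$ and $q\nmid s/\ell$, and so $s=q$. Then $x$ is a nonzero multiple of $\tau$, contrary to $\tau\notin H$. Joining the $D(\tau)$ with $\tau\notin H$ therefore gives $\cZ_D^2=E_p^2\setminus H$. For $M=(p+1)I$ we have $G=E_p^2\setminus H$, and a set of coset representatives of $H$ shows that $n^*(\mu_{M,D})=p^2/q$.
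\end{proof}

\section{Two applications and an example}

We first consider consecutive collinear digits. Liu and Luo \cite[Theorem 3.4]{LL} decided the existence of infinite orthogonal sets for these digits when the characteristic polynomial is $x^n+c$, which in the plane means $\tr M=0$. For a general planar matrix with determinant prime to the number of digits, the answer depends on a single rational number.

\begin{cor}\label{cor:col}
Let $M\in M_2(\Z)$ be expanding, and let $v\in\Z^2$ be primitive and not an eigenvector of $M$. Let $D=\{0,v,\dots,(q-1)v\}$, where $q\ge2$ and $\gcd(q,\det M)=1$. Put $\kappa=(\tr M)^2/\det M$.
\begin{itemize}
\item[(i)] If $\kappa\in\{0,1,2,3\}$, then $n^*(\mu_{M,D})<\infty$.
\item[(ii)] If $\kappa$ is any other integer, then $\mu_{M,D}$ has an infinite orthogonal set.
\item[(iii)] If $\kappa\notin\Z$, then all orthogonal sets are finite, but $n^*(\mu_{M,D})=\infty$.
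\end{itemize}
\end{cor}

\begin{proof}
Here $\cZ(m_D)=\{x:\ip vx\in q^{-1}\Z\setminus\Z\}$. This set does not meet $\Z[1/\det M]^2$, so (A) fails. Condition (B) fails exactly when $M^{12}$ is scalar. If $\rho$ is the ratio of the eigenvalues, then $\kappa=\rho+\rho^{-1}+2$. As $M$ is not scalar, $M^{12}$ is scalar exactly when $\rho$ is a root of unity of order $2$, $3$, $4$ or $6$, that is, when $\kappa\in\{0,1,2,3\}$. Now apply Theorem \ref{th:plane}.
\end{proof}

The example of Wang and Tang has $\kappa=4$. The pair $M=\operatorname{diag}(3,5)$, $D=\{0,(1,1)^t\}$ falls under (iii).

Next, let $\mathcal W(M)$ be the additive semigroup generated by the prime factors of $\det M$. Li \cite{Li08} conjectured that all orthogonal sets are finite when $\#D\notin\mathcal W(M)$. This was disproved in \cite{WT} by the example just mentioned. We can now describe all planar counterexamples.

\begin{cor}\label{cor:Li}
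Suppose that $\#D\notin\mathcal W(M)$. If all flats of $m_D$ are periodic, in particular if a power of $M$ is scalar, then $n^*(\mu_{M,D})<\infty$. If $n=2$, an infinite orthogonal set exists if and only if {\rm(B)} holds and $\det M\mid(\tr M)^2$.
\end{cor}

\begin{proof}
By the theorem of Lam and Leung \cite{Lam} on vanishing sums of roots of unity, $\hat\mu_{M,D}$ has no integer zero, see \cite[Lemma 2.1]{WT}. Apply Theorems \ref{th:all} and \ref{th:plane}.
\end{proof}

We end with a digit set whose mask polynomial vanishes on a curve.

\begin{ex}
Let $D=\{0,\pm(1,0)^t,\pm(0,1)^t\}$. Then $\cZ_D^2$ is infinite, but $n^*(\mu_{M,D})<\infty$ for every expanding $M\in M_2(\Z)$ with $5\nmid\det M$ and $6\nmid\det M$.
\end{ex}

\begin{proof}
We have $5m_D(x)=1+2\cos2\pi x_1+2\cos2\pi x_2$. This is negative at $(1/2,1/2)^t$ and is at least $1$ when $x_1$ or $x_2$ is an integer. So $\cZ_D^2$ is infinite. Every line contains a point with an integer coordinate, so $\cZ(m_D)$ contains no line. The assumption on $\det M$ says that $5\notin\mathcal W(M)$, and Corollary \ref{cor:Li} applies.
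\end{proof}

\end{document}
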